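\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{lefschetz}{The Lefschetz Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\unzip}{\mathrm{unzip}}

\title{The symmetry of HOMFLY homology exchanges Rasmussen's spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reduced triply graded homology of a knot carries two spectral sequences that converge to a one-dimensional space, Rasmussen's $E(1)$ and $E(-1)$. Their constructions look unrelated, yet the conjectures of Dunfield, Gukov and Rasmussen predict that the symmetry $q\leftrightarrow q^{-1}$ exchanges them. We prove that it does, for every knot and on every page. The two sequences are the restrictions to the coordinate axes of a single $SL_2$--equivariant complex on the plane. The proof rests on a homotopy that lives at one crossing. The same homotopy writes the first differential of the Bar-Natan deformation of reduced Khovanov homology as a commutator.
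\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of a smooth projective variety read the same in both directions. That is a fact about numbers, and it says nothing about maps. The hard Lefschetz theorem does better. It produces the symmetry from an operator, and then any degree preserving map that commutes with this one operator has to respect the symmetry as well.

The HOMFLY polynomial of a knot is palindromic too, and it has two trivial specializations:
\[
  P(a,q)=P(a,q^{-1}),\qquad P(q,q)=1,\qquad P(q^{-1},q)=1 .
\]
The first identity turns the second into the third. Khovanov and Rozansky \cite{KR2} lifted $P$ to a triply graded vector space $H$, and Dunfield, Gukov and Rasmussen \cite{DGR} conjectured that the whole pattern lifts. The first identity should become a symmetry $\phi$ of $H$. The other two should become differentials $d_1$ and $d_{-1}$ that cancel all of $H$ but one generator. And $\phi$ should carry $d_1$ to $d_{-1}$.

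Rasmussen \cite{Ra} supplied the two cancellations, in the form of spectral sequences $E(1)$ and $E(-1)$ from $H$ to $\Q$. The first comes from switching on a quadratic potential. The second involves no potential, and comes from adding together the two differentials whose iterated homology is $H$. He observed that the two sequences behave as though they were mirror images.

The symmetry came later, in work of Oblomkov and Rozansky \cite{OR} and of Gorsky, Hogancamp and Mellit \cite{GHM}. The latter paper obtains it from a Lefschetz operator, and hence from an action of $\sltwo$ on $H$. Chandler and Gorsky \cite{CG} then showed that this operator commutes with Rasmussen's positive differentials, and used the $\sltwo$--action to \emph{define} negative ones. This leaves open whether the mirror image of $E(1)$ is the sequence $E(-1)$ that Rasmussen built. As far as we know, this was not settled even for the first differentials.

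We prove that it is (Theorem~\ref{thm:main}). For every knot, the symmetry $\phi$ of \cite{GHM} induces an isomorphism from every page of $E(1)$ to the corresponding page of $E(-1)$, and these isomorphisms commute with the differentials.

\subsection{The short version}
This subsection is meant for readers who know \cite{Ra}.

\subsubsection{Why should the two sequences be related?}
The Khovanov--Rozansky complex has a Koszul differential $d_+$, a cube differential $d_v$, and a differential $d_-$ for the quadratic potential. The Lefschetz operator $F$ is a quadratic expression in the reversed edge maps of the cube. It is normally considered after $d_+$--homology has been taken, and there it commutes with $d_v$. Before that step it commutes with $d_v$ only up to a $d_+$--homotopy $S$. We compute $S$ and find that
\[
  [d_v,S]=d_- .
\]
It follows that the two-parameter differential $d_++Ud_v+hUd_-$ is invariant under a lift of the vector field $U\partial_h$. One axis of the $(h,U)$--plane knows $E(1)$ and the other knows $E(-1)$.

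\subsubsection{Why is one vector field enough?}
The flow of $U\partial_h$ moves the axis $h=0$ to every line through the origin except the one we want, $U=0$. But the fibre of our complex at the origin is $H$, and by hard Lefschetz $H$ is already a representation of all of $\sltwo$. After a change of basis the differential is a vector of weight zero killed by the raising operator, and such a vector is invariant.

\subsection{Road map}
Section~\ref{sec:complex} describes the complex and the two spectral sequences. Section~\ref{sec:back} contains the only computation in the paper. In Section~\ref{sec:plane} we place both sequences in one family, and in Section~\ref{sec:symmetry} we prove the symmetry. Section~\ref{sec:kh} applies the same computation to Khovanov and $\mathfrak{sl}(N)$ homology. Section~\ref{sec:ends} collects a few remarks.

\subsection{Debts}
The one deep theorem we use is the hard Lefschetz theorem of \cite{GHM}, and the operator $F$ is theirs. Reversed edge maps are used as homotopies by Batson and Seed \cite{BS}, among others. The description of $F$ by a walk along the knot is the one Sano \cite{Sa} uses for Khovanov homology. Cheng \cite{Ch} lets products of reversed saddles act on a mod $2$ model of Ballinger's complex \cite{Ba}, and derives a different identity from them.

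\section{One crossing at a time}\label{sec:complex}

We recall the reduced complex of \cite{Ra}, in a basis that suits us. Coefficients are rational throughout. Brackets $[\cdot,\cdot]$ are commutators and braces $\{\cdot,\cdot\}$ are anticommutators.

\subsection{Edges}
Fix a closed braid diagram of a knot $K$, with $n\geq1$ crossings and one marked edge. Give every edge a variable. At a crossing, let one strand enter along the edge $A$ and leave along $C$, and let the other enter along $B$ and leave along $D$. Let $R$ be the polynomial ring on the edge variables, modulo the variable of the marked edge and the relations $x_A+x_B=x_C+x_D$.

Each crossing has two distinguished linear forms,
\[
  y=x_C-x_A=x_B-x_D,\qquad l=x_C-x_B=x_A-x_D .
\]
They satisfy $yl=x_Ax_B-x_Cx_D=\frac12(x_C^2+x_D^2-x_A^2-x_B^2)$. Every edge leaves one crossing and enters one, so the sum over all crossings telescopes:
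\begin{equation}\label{eq:tele}
  \sum_{i=1}^n y_il_i=0 .
\end{equation}

\subsection{A crossing}
A crossing carries a free $R$--module of rank four. Two generators $o_0,o_1$ belong to the oriented resolution, and two generators $w_0,w_1$ belong to the wide edge. We declare $o_0,w_1$ even and $o_1,w_0$ odd. Here are four odd operators, listed by their values on the generators:
\[
\begin{array}{c|cccc}
        & o_0    & o_1    & w_0  & w_1\\ \hline
\kappa  & 0      & l\,o_0 & 0    & -yl\,w_0\\
\eta    & y\,o_1 & 0      & -w_1 & 0\\
\zip    & y\,w_0 & w_1    & 0    & 0\\
\unzip  & 0      & 0      & o_0  & y\,o_1
\end{array}
\]
Each of them squares to zero. Both $\kappa$ and $\eta$ anticommute with both $\zip$ and $\unzip$, and
\[
  \{\kappa,\eta\}=yl,\qquad \{\zip,\unzip\}=y .
\]
Depending on the sign of the crossing, one of $\zip$ and $\unzip$ is the edge map of the cube of resolutions. We call that one $v$ and the other one $\chi$. Nothing below depends on which is which.

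\subsection{The knot}
Let $\mathcal C$ be the tensor product over $R$ of the $n$ local modules, with the usual sign rule, so that odd operators at different crossings anticommute. Put
\[
  d_+=\sum_i\kappa_i,\qquad d_v=\sum_i v_i,\qquad d_-=\sum_i\eta_i .
\]
These square to zero and anticommute in pairs. For $d_+$ and $d_-$ this is \eqref{eq:tele}. Up to the signs of the generators, $(\mathcal C,d_+,d_v)$ is the reduced Khovanov--Rozansky complex of \cite{Ra}, and $d_-$ is the differential attached there to the potential $x^2/2$. We write
\[
  H^+=H(\mathcal C,d_+),\qquad H=H(H^+,d_v).
\]
The space $H$ is the reduced HOMFLY homology of $K$. It is finite dimensional.

\subsection{Degrees}
If $(i,j,k)$ is the triple grading of \cite{Ra}, including the overall shift that makes it a knot invariant, we use $(q,a,\delta)=(i,j,i+j+k)$. Then
\[
  \deg x=(2,0,2),\quad \deg d_+=(2,2,4),\quad \deg d_v=(0,0,2),\quad \deg d_-=(2,-2,0).
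\]
Only finitely many $a$--degrees occur in $\mathcal C$. Since $K$ is a knot, all $q$--degrees and $a$--degrees are even.

\subsection{Two spectral sequences}
The sequence $E(1)$ is that of the double complex $(H^+,d_v,d_-)$, with $d_v$--homology taken first. The sequence $E(-1)$ is that of the double complex $(\mathcal C,d_+,d_v)$, with $d_+$--homology taken first. Both converge to $\Q$ \cite{Ra}.

The space $H$ is the first page of the former and the second page of the latter. We renumber the pages of $E(-1)$ so that $E_1(1)=E_1(-1)=H$. The differential $d_r(\pm1)$ of $E_r(\pm1)$ then has degree
\[
  (\pm2r,\,-2r,\,2-2r).
\]

\section{Running the arrows backwards}\label{sec:back}

Walk once around $K$, starting on the marked edge. We pass through a crossing $2n$ times. Let $x_\mu$ be the variable of the edge that follows the $\mu$th passage, so that $x_0=x_{2n}=0$. If the $\mu$th passage is through crossing $i$, put $\xi_\mu=\chi_i$ when it goes from $A$ to $C$, and $\xi_\mu=-\chi_i$ when it goes from $B$ to $D$. In both cases
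\begin{equation}\label{eq:xi}
  \{d_v,\xi_\mu\}=x_\mu-x_{\mu-1},\qquad \{d_+,\xi_\mu\}=\{d_-,\xi_\mu\}=0 .
\end{equation}

\begin{definition}
Let
\[
  F=\frac12\sum_{\mu<\nu}\xi_\mu\xi_\nu,\qquad S=\sum_i S_i .
\]
Here $S_i$ acts at crossing $i$, by
\[
  o_0\mapsto w_1\quad\text{if }v_i=\unzip,\qquad\qquad w_0\mapsto-o_1\quad\text{if }v_i=\zip,
\]
and it kills the other three generators.
\end{definition}

Both $F$ and $S$ are even.

\begin{proposition}\label{prop:key}
The operators $F$ and $S$ commute with every $\eta_i$, and
\[
  [d_+,F]=0,\qquad [d_+,S]+[d_v,F]=0,\qquad [d_v,S]=d_- .
\]
Their degrees are $\deg F=(4,0,0)$ and $\deg S=(2,-2,-2)$.
\end{proposition}

\begin{proof}
We begin with $S$, and work at one crossing.

Suppose that $v=\unzip$, so that $\chi=\zip$ and $So_0=w_1$. The only values of the commutators that can be non-zero are
\begin{align*}
  [\kappa,S]\,o_0&=\kappa w_1=-yl\,w_0, & [\kappa,S]\,o_1&=-S(l\,o_0)=-l\,w_1,\\
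  [v,S]\,o_0&=\unzip\,w_1=y\,o_1, & [v,S]\,w_0&=-So_0=-w_1 .
\end{align*}
Suppose instead that $v=\zip$, so that $\chi=\unzip$ and $Sw_0=-o_1$. Then they are
\begin{align*}
  [\kappa,S]\,w_0&=-\kappa o_1=-l\,o_0, & [\kappa,S]\,w_1&=S(yl\,w_0)=-yl\,o_1,\\
  [v,S]\,w_0&=-\zip\,o_1=-w_1, & [v,S]\,o_0&=-S(y\,w_0)=y\,o_1 .
\end{align*}
In both cases the table gives $[\kappa,S]=-l\chi$ and $[v,S]=\eta$. Also $\eta S=S\eta=0$, because both maps kill $o_1$ and $w_1$ and take values in their span. Being even, $S_i$ commutes with all operators at other crossings. Hence
\[
  [d_+,S]=-\sum_i l_i\chi_i,\qquad [d_v,S]=d_- .
\]

Now consider $F$. Every $\xi_\mu$ anticommutes with every $\kappa_i$ and $\eta_i$, so $F$ commutes with these. By \eqref{eq:xi},
\[
  [d_v,\xi_\mu\xi_\nu]=(x_\mu-x_{\mu-1})\xi_\nu-(x_\nu-x_{\nu-1})\xi_\mu .
\]
Sum over $\mu<\nu$ and use $x_0=x_{2n}=0$. The result is
\[
  [d_v,F]=\frac12\sum_\mu(x_{\mu-1}+x_\mu)\,\xi_\mu .
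\]
The two passages through crossing $i$ contribute $\frac12(x_A+x_C-x_B-x_D)\chi_i=l_i\chi_i$. So $[d_v,F]=\sum_il_i\chi_i=-[d_+,S]$.

The degrees follow from $\{v_i,\chi_i\}=y_i$ and $[v_i,S_i]=\eta_i$.
\end{proof}

In particular $F$ acts on $H^+$, where it commutes with $d_v$. So it acts on $H$. We keep the name $F$ for the induced maps.

\section{A plane that holds both sequences}\label{sec:plane}

\subsection{Spectral sequences as families}
Let $D$ be a $\Q[t]$--linear differential on $V[t]$. Its Bockstein spectral sequence has $E_1=H(V,D|_{t=0})$. A class survives to $E_r$ if it is the constant term of some $z\in V[t]$ with $Dz\in t^rV[t]$, and $d_r$ sends it to the class of the constant term of $t^{-r}Dz$. We need three standard facts.
\begin{enumerate}
\item[(a)] A $\Q[t]$--linear homotopy equivalence induces an isomorphism of spectral sequences. On $E_1$ it is the map induced by the reduction at $t=0$.
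\item[(b)] For a double complex $(V,d',d'')$, the spectral sequence that takes $d'$--homology first is that of $d'+td''$.
\item[(c)] Replacing $D$ by $tD$ delays everything by one page: $E_{r+1}(tD)=E_r(D)$, with the same differential.
\end{enumerate}
We let (b) fix the signs of the differentials in $E(\pm1)$.

\subsection{Connections}
Let $\Lambda=\Q[h,U]$ and $\m=(h,U)$, with
\[
  \deg h=(-2,2,2),\qquad \deg U=(2,2,2).
\]
Notice that the two variables differ only in the sign of their $q$--degree.

\begin{definition}
Let $V$ be a triply graded vector space, and let $D$ be a homogeneous $\Lambda$--linear differential on $V\otimes\Lambda$. A \emph{connection} for $D$ is an operator
\[
  \nabla=U\partial_h+X
\]
that commutes with $D$, where $X$ is $\Lambda$--linear of degree $(4,0,0)$. Its \emph{constant term} is the endomorphism of $V$ obtained by reducing $X$ modulo $\m$.
\end{definition}

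Reducing $[\nabla,D]=0$ modulo $\m$ shows that the constant term of $\nabla$ commutes with the constant term of $D$.

\begin{lemma}\label{lem:first}
The differential $D=d_++Ud_v+hUd_-$ on $\mathcal C\otimes\Lambda$ has the connection $\nabla=U\partial_h+F+US$.
\end{lemma}

\begin{proof}
All three terms of $D$ have degree $(2,2,4)$, and all three terms of $\nabla$ have degree $(4,0,0)$. By Proposition~\ref{prop:key},
\[
  [D,F+US]=U\bigl([d_+,S]+[d_v,F]\bigr)+U^2[d_v,S]=U^2d_- .
\]
On the other hand $[D,U\partial_h]=-U^2d_-$.
\end{proof}

Connections survive the passage to homology.

\begin{lemma}\label{lem:transfer}
Suppose that only finitely many $a$--degrees occur in $V$. Let $D=d+\epsilon$ be a homogeneous $\Lambda$--linear differential on $V\otimes\Lambda$, where $d$ acts on $V$ and $\epsilon\equiv0$ modulo $\m$. Let $\nabla$ be a connection for $D$. Then $H(V,d)\otimes\Lambda$ has a differential $D'$ of the same degree and a connection $\nabla'$ for it, with the following properties.
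\begin{enumerate}
\item $D'\equiv0$ modulo $\m$, and the two complexes are related by a $\Lambda$--linear homotopy equivalence which modulo $\m$ induces the identity of $H(V,d)$.
\item The constant term of $\nabla'$ is the map induced on homology by the constant term of $\nabla$.
\item If $\epsilon=U\epsilon_1$ and $\epsilon_1$ does not involve $U$, then $D'$ is congruent modulo $U^2$ to $U$ times the map induced by $\epsilon_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homogeneous splitting of $(V,d)$ into its homology and a contractible complex. This gives an inclusion $\iota$, a projection $\pi$ and a homotopy $k$ with
\[
  \pi\iota=1,\qquad 1-\iota\pi=dk+kd,\qquad k\iota=0,\quad \pi k=0,\quad k^2=0 .
\]
The operator $(k\epsilon)^m$ has degree zero and coefficients in $\m^m$. As $h$ and $U$ both have $a$--degree $2$, its components lower the $a$--degree of $V$ by at least $2m$. So $k\epsilon$ is nilpotent, and so is $\epsilon k$. The perturbation lemma (see \cite{Cr}) now says that
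\[
  D'=\pi\epsilon(1+k\epsilon)^{-1}\iota
\]
is a differential, and that $\iota'=(1+k\epsilon)^{-1}\iota$ and $\pi'=\pi(1+\epsilon k)^{-1}$ are inverse homotopy equivalences with $\pi'\iota'=1$. Properties (1) and (3) can be read from these formulas.

Put $\nabla'=\pi'\nabla\iota'$. It is a composition of chain maps, so it commutes with $D'$. For $f\in\Lambda$ we have $[\nabla',f]=\pi'\,(U\partial_hf)\,\iota'=U\partial_hf$, so $\nabla'-U\partial_h$ is $\Lambda$--linear. Finally, $U\partial_h$ takes values in $V\otimes\m$. Hence the constant term of $\nabla'$ is $\pi X_0\iota$, where $X_0$ is the constant term of $\nabla$. This is (2).
\end{proof}

\subsection{The small model}

\begin{proposition}\label{prop:model}
There is a $\Lambda$--linear differential $\partial$ of degree $(0,0,2)$ on $H\otimes\Lambda$, vanishing modulo $\m$, such that
\begin{enumerate}
\item the spectral sequence of $\partial|_{U=0}$ is $E(1)$;
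\item the spectral sequence of $\partial|_{h=0}$ is $E(-1)$;
\item $\partial$ has a connection with constant term $F$.
\end{enumerate}
The identifications in (1) and (2) are the identity on the first page $H$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to the complex of Lemma~\ref{lem:first}, with $d=d_+$. We get a differential $D'$ on $H^+\otimes\Lambda$ and a connection $\nabla'$ with constant term $F$. By part (3) of the lemma,
\[
  D'=U\mathcal D,\qquad \mathcal D\equiv d_v+hd_-\pmod U .
\]
Multiplication by $U$ is injective and commutes with $\nabla'$. So $\mathcal D$ is again a differential, now of degree $(0,0,2)$, and $\nabla'$ is a connection for it.

By (b), the spectral sequence of $\mathcal D|_{U=0}=d_v+hd_-$ is $E(1)$. At $h=0$, the differential $U\mathcal D$ is homotopy equivalent to $d_++Ud_v$. By (a) and (b), its spectral sequence is that of the double complex $(\mathcal C,d_+,d_v)$. By (c) and our numbering of the pages, the spectral sequence of $\mathcal D|_{h=0}$ is $E(-1)$.

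Now apply Lemma~\ref{lem:transfer} once more, to $\mathcal D$, with $d=d_v$, and call the resulting differential $\partial$. The homotopy equivalence is $\Lambda$--linear, so it restricts to both axes. By (a), neither spectral sequence changes.
\end{proof}

\section{Symmetry}\label{sec:symmetry}

\subsection{What we borrow}
Write $H^{q,a,\delta}$ for the homogeneous parts of $H$.

\begin{lefschetz}[Gorsky, Hogancamp and Mellit {\cite{GHM}}; see also {\cite[Section 3.5]{CG}}]
For every knot, all $a$ and $\delta$, and every $m\geq0$, the map
\[
  F^m\colon H^{-2m,a,\delta}\longrightarrow H^{2m,a,\delta}
\]
is an isomorphism.
\end{lefschetz}

This theorem is stated in \cite{GHM} for an operator $F_2$ defined with Soergel bimodules, so here is the dictionary. By \cite{Kh}, $(H^+,d_v)$ is the reduced Hochschild homology of the Rouquier complex of the braid. The maps $\zip$ and $\unzip$ induce the two standard maps between the identity bimodule and the elementary Soergel bimodule. So, up to an overall sign, the $\xi_\mu$ are the dot-sliding homotopies of the individual crossings.

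The operator $F_2$ comes from a second homotopy $u_2$, which vanishes for a single crossing. By the composition rule of \cite{GHM}, the value of $u_2$ on a braid is the sum of the products $\xi_\mu\xi_\nu$, $\mu<\nu$, over all pairs of passages on the same strand. When the braid is closed to a knot, $u_2$ is corrected by a quadratic expression in the homotopies of the strands, so that the Leibniz rule makes it a chain map. The remaining products $\xi_\mu\xi_\nu$ are such a correction.

There is no other. Indeed, the homotopies of the strands add up to zero, and any set of all but one of them has linearly independent boundaries. So no non-zero quadratic expression in them, with constant coefficients, is closed under the Leibniz rule. Thus $F_2$ acts on $H$ as $\pm2F$.

By the Lefschetz Theorem, $H$ is a representation of $\sltwo$ in a unique way for which $F$ is the raising operator and $q/2$ is the weight. We call the lowering operator $F^-$. The action preserves $a$ and $\delta$, and it integrates to an action of $SL_2(\Q)$.

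The ring $\Lambda$ is a representation as well, with raising operator $U\partial_h$, lowering operator $h\partial_U$ and weight $q/2$. Let $\omega\in SL_2(\Q)$ be the Weyl element that acts on $\Lambda$ by $h\mapsto U$ and $U\mapsto-h$. Its action on $H$ is the symmetry
\[
  \phi\colon H^{q,a,\delta}\longrightarrow H^{-q,a,\delta}.
\]

\subsection{Statement}

\begin{theorem}\label{thm:main}
Let $K$ be a knot.
\begin{enumerate}
\item The differential $\partial$ of Proposition~\ref{prop:model} can be chosen to commute with the diagonal action of $SL_2(\Q)$ on $H\otimes\Lambda$.
\item For every $r\geq1$ the symmetry $\phi$ induces an isomorphism $\phi_r\colon E_r(1)\to E_r(-1)$, and
\[
  \phi_r\circ d_r(1)=d_r(-1)\circ\phi_r .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof}
The raising operator of $H\otimes\Lambda$ is $\nabla_0=U\partial_h+F$. We first straighten the connection until it equals $\nabla_0$.

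The $\Lambda$--linear endomorphisms of $H\otimes\Lambda$ form the representation $\End(H)\otimes\Lambda$. Its raising operator is $Y\mapsto[\nabla_0,Y]$, and its weight is half the total $q$--degree. Let $\mathcal E_m$ be the subspace of elements that are homogeneous of degree $m$ as polynomials in $h$ and $U$, and have total $a$--degree and $\delta$--degree zero. It is a finite dimensional subrepresentation. It is zero for large $m$, since $H$ has only finitely many $a$--degrees.

Let $\nabla$ be the connection of Proposition~\ref{prop:model}. If $\nabla\neq\nabla_0$, write
\[
  \nabla=\nabla_0+X_m+(\text{terms of polynomial degree}>m),
\]
with $m\geq1$. Then $X_m\in\mathcal E_m$ has weight $2$. In a finite dimensional representation of $\sltwo$, the raising operator maps weight $0$ onto weight $2$. So $X_m=[\nabla_0,Y]$ for some $Y\in\mathcal E_m$ of weight $0$.

The endomorphism $Y$ is nilpotent of degree $(0,0,0)$. Hence $1+Y$ is a homogeneous $\Lambda$--linear automorphism, equal to the identity modulo $\m$. We have
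\[
  (1+Y)\nabla(1+Y)^{-1}=\nabla_0+X_m-[\nabla_0,Y]+\cdots=\nabla_0+\cdots,
\]
where the dots have polynomial degree greater than $m$. Conjugate both $\nabla$ and $\partial$ by $1+Y$. By (a), all the conclusions of Proposition~\ref{prop:model} remain true. After finitely many such steps $\nabla=\nabla_0$.

Now $\partial$ lies in a finite dimensional subrepresentation of $\End(H)\otimes\Lambda$. It has weight zero, because its $q$--degree is zero. It is killed by the raising operator, because $[\nabla_0,\partial]=0$. A highest weight vector of weight zero spans a trivial representation. This proves (1).

In particular $\partial$ commutes with $\phi\otimes\omega$. This map sends $H\otimes U\Lambda$ onto $H\otimes h\Lambda$. So it descends to an isomorphism of complexes
\[
  \bigl(H[h],\ \partial|_{U=0}\bigr)\longrightarrow\bigl(H[U],\ \partial|_{h=0}\bigr),\qquad z\,h^m\longmapsto\phi(z)\,U^m .
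\]
The spectral sequence of the source is $E(1)$, that of the target is $E(-1)$, and on first pages the map is $\phi$. This proves (2). \qed

\subsection{Two consequences}

\begin{corollary}
The first differentials $d_{\pm1}=d_1(\pm1)$ satisfy
\[
  [F,d_1]=0,\qquad [F,d_{-1}]=-d_1,\qquad [F^-,d_1]=-d_{-1},\qquad [F^-,d_{-1}]=0 .
\]
\end{corollary}

\begin{proof}
The linear part of $\partial$ is $hd_1+Ud_{-1}$. It commutes with $F+U\partial_h$ and with $F^-+h\partial_U$. Compare the coefficients of $h$ and $U$.
\end{proof}

The first of these four relations is in \cite{CG}. The third says that the negative differential obtained there from $d_1$ by the $\sltwo$--action is Rasmussen's, up to a non-zero scalar.

\begin{corollary}
The sequences $E(1)$ and $E(-1)$ degenerate at the same page. In particular, $d_1$ has one-dimensional homology if and only if $d_{-1}$ does. If the surviving generator of $E(1)$ has degree $(q,a,\delta)$, then that of $E(-1)$ has degree $(-q,a,\delta)$. \qed
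\end{corollary}

\section{The same trick for Khovanov homology}\label{sec:kh}

Proposition~\ref{prop:key} says that $F$ and $S$ commute with each $\eta_i$ separately. So the computation still works when another potential is present.

Fix $N\geq2$. At a crossing, the polynomial $x_C^{N+1}+x_D^{N+1}-x_A^{N+1}-x_B^{N+1}$ vanishes when $y=0$ and when $l=0$. Write it as $p_iy_il_i$, and put
\[
  Q=d_++\sum_ip_i\eta_i .
\]
Then $Q^2=0$. We use two facts from \cite{KR1,Ra}. The homology $H(\mathcal C,Q)$ is concentrated in one parity of $a/2$, and its $d_v$--homology is the reduced $\mathfrak{sl}(N)$ homology $H_N$ of $K$.

Three operators act on $H_N$.
\begin{itemize}
\item The operator $F$, since $[Q,F]=0$ and $[d_v,F]=-[Q,S]$.
\item The third differential $\beta$ in the spectral sequence of $Q+sd_v$. The second differential vanishes for reasons of parity. For $N=2$ this is the spectral sequence studied by Ballinger \cite{Ba}.
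\item The first order term $b$ of the deformation that adds $hx^2/2$ to the potential. It is the coefficient of $h$ in the differential induced by $d_v$ on the homology of $Q+hd_-$. For $N=2$, after rescaling $h$, this deformation has Frobenius algebra $\Q[h,x]/(x^2-hx)$. It is the rational form of Bar-Natan's \cite[Section 9.3]{BN}.
\end{itemize}

\begin{theorem}\label{thm:kh}
On $H_N$ we have $b=-[F,\beta]$ and $[F,b]=0$. Consequently $\rank b\leq\rank\beta$. If the homology of $b$ is one-dimensional, then so is the homology of $\beta$.
\end{theorem}

\begin{proof}
Work over $\Q[[h,s]]$. As in Lemma~\ref{lem:first}, the operator $\nabla=s^2\partial_h+F+sS$ commutes with the differential $D=Q+hd_-+sd_v$. Transfer both to $H(\mathcal C,Q)[[h,s]]$ by the formulas in the proof of Lemma~\ref{lem:transfer}, which now converge as power series.

Grade everything by the parity of $a/2$, counting the commuting variable $s$ as odd and $h$ as even, and choose the splitting to respect this parity. Then $D$ is odd and $\nabla$ is even. Since $H(\mathcal C,Q)$ lies in one parity, the transferred operators have the form
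\[
  s\bigl(A_0+s^2A_1+\cdots\bigr)\qquad\text{and}\qquad s^2\partial_h+X_0+s^2X_1+\cdots,
\]
where the $A_j$ and $X_j$ are power series in $h$. The homology of $A_0(0)$ is $H_N$. On it, $\partial_hA_0(0)$ induces $b$, $A_1(0)$ induces $\beta$, and $X_0(0)$ induces $F$.

The two transferred operators commute. The first two coefficients of their commutator give
\[
  [X_0,A_0]=0,\qquad \partial_hA_0+[X_0,A_1]+[X_1,A_0]=0 .
\]
The coefficient of $h$ in the first equation shows that $[F,b]=0$ on $H_N$. The second equation at $h=0$ shows that $b=-[F,\beta]$.

The operator $F$ lowers the height in the cube, so it is nilpotent. The two relations therefore give $e^{-cF}\beta e^{cF}=\beta+cb$ for every $c\in\Q$. So $b+c^{-1}\beta$ has the same rank as $\beta$ for all $c\neq0$, and letting $c\to\infty$ gives $\rank b\leq\rank\beta$. The last assertion follows because the homology of a differential $d$ on $H_N$ has dimension $\dim H_N-2\rank d$.
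\end{proof}

\section{Loose ends}\label{sec:ends}

\subsection{An honest involution}
The Weyl element satisfies $\phi^2=(-1)^{q/2}$, whereas \cite{DGR} asks for an involution. Changing the sign of $\phi$ on the parts of $H$ where $q/2$ is odd and negative produces one. It exchanges the two spectral sequences too, up to signs that depend only on the degree.

\subsection{Coefficients}
The computation of Section~\ref{sec:back} is valid over the integers. Indeed, the four products in $F$ that involve two given crossings add up to $0$ or to $\pm2\chi_i\chi_j$. Theorem~\ref{thm:main} uses characteristic zero twice, in the Lefschetz Theorem and in the representation theory of $\sltwo$.

\subsection{What is not here}
The conjectures of \cite{DGR} also ask for differentials $d_{-N}$ with $N\geq2$, and for a differential $d_0$ related to knot Floer homology. We make no claim about these. We also make no claim about links with several components, whose reduced homology is infinite dimensional and is not symmetric.

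\section{Notation}

\begin{center}
\begin{tabular}{lll}
$R$, $y_i$, $l_i$ & the edge ring and the two linear forms of a crossing & Section~\ref{sec:complex}\\
$\kappa$, $\eta$, $v$, $\chi$ & the odd operators of a crossing & Section~\ref{sec:complex}\\
$\mathcal C$, $d_+$, $d_v$, $d_-$ & the reduced complex and its differentials & Section~\ref{sec:complex}\\
$H^+$, $H$ & the $d_+$--homology and the HOMFLY homology & Section~\ref{sec:complex}\\
$F$, $S$ & the Lefschetz operator and its homotopy & Section~\ref{sec:back}\\
$\Lambda$, $\m$ & the ring $\Q[h,U]$ and the ideal $(h,U)$ & Section~\ref{sec:plane}\\
$\nabla$, $\partial$ & a connection, and the differential on $H\otimes\Lambda$ & Section~\ref{sec:plane}\\
$\phi$ & the symmetry of $H$ & Section~\ref{sec:symmetry}\\
$b$, $\beta$ & two differentials on $\mathfrak{sl}(N)$ homology & Section~\ref{sec:kh}
\end{tabular}
\end{center}

\end{document}
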